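\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\dpush}{\delta_{\mathrm{push}}}
\newcommand{\dflush}{\delta_{\mathrm{flush}}}
\newcommand{\der}{\Rightarrow^{*}}
\newcommand{\Lt}{\mathcal L}
\newcommand{\Rt}{\mathcal R}
\newcommand{\nt}[1]{\langle #1\rangle}
\newcommand{\tc}{\mathtt c}
\newcommand{\td}{\mathtt d}

\begin{document}

\title{Precedence Grammars and Automata:\\ A Short Proof of Their Equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Precedence Grammars and Automata}
\institute{}
\maketitle

\begin{abstract}
Lonati, Mandrioli and Pradella showed that operator precedence grammars
(Floyd grammars) and Floyd automata define the same languages. We give a short,
self-contained proof of their theorem. Both directions follow from one lemma on
the last move of a computation. The proof needs no normal form, no chains or
supports, and no canonical syntax tree. The automaton that it builds from a
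grammar is deterministic, so the same argument also determinizes Floyd automata,
under the acyclicity assumption of the original theorem.

\medskip\noindent
{\bf Keywords:} Operator precedence languages, Floyd automata, Pushdown
automata, Determinization.
\end{abstract}

\section{Introduction}

Most classical families of languages come with both a grammar and a machine.
Operator precedence languages waited almost fifty years for the machine. Floyd
defined their grammars in 1963 for the purpose of deterministic
parsing~\cite{Floyd}: a matrix of relations between terminals tells the parser
when to shift and when to reduce. Interest revived when Crespi Reghizzi and
Mandrioli~\cite{CM} showed that the family contains the visibly pushdown
languages~\cite{AM} and shares their closure properties. Lonati, Mandrioli and
Pradella~\cite{LMP} then supplied the machine. Following them, we speak of Floyd
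grammars (FGs) and Floyd automata (FAs). Their main theorem says that the two
have the same power over the same matrix, under the standing assumption that the
equal-in-precedence relation has no cycles.

The theorem has been revisited several times. In~\cite{LMP} the grammar is put in
a normal form and the automaton guesses a derivation tree, its transitions being
defined by five configurations of tree nodes. The converse goes through
\emph{chains}, the recursively defined factors that the matrix brackets, and
their \emph{supports}, the paths that an automaton follows on them.
Determinization is a separate theorem, with three lemmas on supports. The journal
treatment with Panella~\cite{LMPP}, for a variant of the machine, has a neater
automaton. Its states are pairs of prefixes of right-hand sides, and it is
deterministic when the grammar is in Fischer normal form. Correctness is again
argued on chains and supports. Chiari, Mandrioli and Pradella~\cite{CMP} extend
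the theorem to cyclic matrices by allowing iteration in right-hand sides.

The shortest argument we know, and the closest to ours, is a recent one by
Pradella~\cite{P} for the direction from grammars to automata. It passes through
a tree automaton running on the tree that the matrix assigns to a word, and it
needs a single induction on that tree. However, it takes as known that this tree
is unique, that every derivation has its shape, and that every accepting
computation follows it. It excludes empty and renaming rules, and it leaves the
converse to~\cite{LMPP,CMP}.

In this paper we show that this intermediate structure can be left out. A
derivation, cut at its first rule containing a terminal, factors the derived word
as $x_0a_1x_1\cdots a_nx_n$. A computation, cut at its last move, does the same.
Both facts can be stated as equivalences of the form ``if and only if there is a
factorization such that\dots'', and can then be compared directly by induction on
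the length of the word. We never need to know which words have a factorization,
or that it is unique. The statement about computations \emph{is} the grammar of an
automaton, and it also verifies the automaton of a grammar.

Our contribution is this proof; the constructions owe much to earlier work. The
grammar is that of~\cite{LMP}, a relative of the classical triple
construction~\cite{Harrison}, with empty rules added to merge its two kinds of
productions. Keeping a partial right-hand side in the state comes
from~\cite{LMPP}. Pairing it with one pending nonterminal, and stating the
invariant as an equivalence, is done in~\cite{P}. Passing from nonterminals to
sets of nonterminals is the subset construction of McNaughton~\cite{McN} and
Fischer~\cite{Fischer}.

Section~\ref{sec:prelim} recalls FGs. Section~\ref{sec:aut} recalls FAs and proves
the lemma on the last move. Section~\ref{sec:main} proves the equivalence, and
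Section~\ref{sec:concl} concludes.

\section{Preliminaries}
\label{sec:prelim}

A context-free grammar $G=(N,\Sigma,P,S)$ is an \emph{operator grammar} if no
right-hand side (r.h.s.) contains two adjacent nonterminals. Empty rules and
renaming rules are allowed. Put $V=N\cup\{\varepsilon\}$. Every r.h.s.\ either
belongs to $V$ or has the form
\begin{equation}\label{eq:body}
U_0a_1U_1\cdots a_nU_n \qquad (n\ge1,\ a_i\in\Sigma,\ U_i\in V).
\end{equation}
A string $\gamma$ of the form~\eqref{eq:body} is a \emph{body} of $U\in V$ if
$U\der B$ for some rule $B\to\gamma$. Thus $\varepsilon$ has no body. A derivation
of a nonempty word starts with zero or more renamings, followed by a rule
containing a terminal. Hence, for $U\in V$ and $x\in\Sigma^+$:
\begin{quote}
(D)\quad $U\der x$ if and only if $U$ has a body~\eqref{eq:body} such that
$x=x_0a_1x_1\cdots a_nx_n$ with $U_i\der x_i$ for $0\le i\le n$.
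\end{quote}

Let $\Sigma_\#=\Sigma\cup\{\#\}$, where $\#$ is a new delimiter. A
\emph{precedence matrix} $M$ assigns to each ordered pair of symbols of
$\Sigma_\#$ at most one of the relations $\lessdot$, $\doteq$, $\gtrdot$. These
three signs always refer to $M$, and a relation with a set of symbols means that
relation with each of its members. The matrix is \emph{$\doteq$-acyclic} if
$\doteq$ has no cycle on $\Sigma$. The \emph{left} and \emph{right terminal sets}
of $U\in V$ are
\[
\Lt(U)=\{c\in\Sigma\mid U\der U'c\,\eta\},\qquad
\Rt(U)=\{c\in\Sigma\mid U\der \eta\,c\,U'\},
\]
where $U'$ ranges over $V$ and $\eta$ over $(N\cup\Sigma)^*$. Both are empty for
$U=\varepsilon$.

\begin{definition}\label{def:fg}
Let $a,b\in\Sigma_\#$. We say that $U\in V$ \emph{fits} between $a$ and $b$ if
$a\lessdot\Lt(U)$ and $\Rt(U)\gtrdot b$. An operator grammar is a \emph{Floyd
grammar over $M$} if $S$ fits between $\#$ and $\#$, and every
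r.h.s.~\eqref{eq:body} satisfies
\[
a_1\doteq\cdots\doteq a_n
\qquad\text{and}\qquad
\Rt(U_{i-1})\gtrdot a_i\lessdot\Lt(U_i)\quad(1\le i\le n).
\]
\end{definition}

This is the usual definition. The relations that it requires are exactly the
entries of Floyd's matrix $OPM(G)$, so it says that $OPM(G)\subseteq M$. A grammar
is an FG when it is an FG over some $M$, that is, when $OPM(G)$ has no conflict.

\begin{example}\label{ex:g}
The following grammar is an FG over the matrix beside it.
\[
\begin{array}{l}
S\to S+T\mid T\\
T\to \tc\,S\,\td\mid\varepsilon
\end{array}
\qquad\qquad
\begin{array}{c|cccc}
   & \tc & \td & + & \#\\ \hline
\tc & \lessdot & \doteq & \lessdot & \\
\td & & \gtrdot & \gtrdot & \gtrdot\\
+  & \lessdot & \gtrdot & \gtrdot & \gtrdot\\
\# & \lessdot & & \lessdot &
\end{array}
\]
The string $\tc S\td$ is a body of both $S$ and $T$, while $S+T$ is a body of $S$
only.
\end{example}

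All that we need to know about FGs is that fitting is inherited.

\begin{lemma}\label{lem:fit}
In an FG over $M$, let $U$ fit between $a_0$ and $a_{n+1}$ and have the
body~\eqref{eq:body}. Then
\begin{equation}\label{eq:prec}
a_0\lessdot a_1\doteq\cdots\doteq a_n\gtrdot a_{n+1},
\end{equation}
and $U_i$ fits between $a_i$ and $a_{i+1}$ for $0\le i\le n$.
\end{lemma}

\begin{proof}
Since $U$ derives its body, $\{a_1\}\cup\Lt(U_0)\subseteq\Lt(U)$ and
$\{a_n\}\cup\Rt(U_n)\subseteq\Rt(U)$. This gives the relations that involve $a_0$
or $a_{n+1}$. The others are listed in Definition~\ref{def:fg}. \qed
\end{proof}

\section{Floyd automata}
\label{sec:aut}

We use the original model of~\cite{LMP}.

\begin{definition}
A \emph{Floyd automaton} $\mathcal A$ over $M$ consists of a finite set $Q$ of
states, sets $I,F\subseteq Q$ of initial and final states, and two functions
\[
\dpush:Q\times\Sigma\to2^Q,\qquad \dflush:Q\times Q\to2^Q.
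\]
It is \emph{deterministic} if $|I|=1$ and every value of these functions has at
most one element.
\end{definition}

The automaton works on a stack of \emph{cells}, written with the top on the right.
A cell holds a symbol of $\Sigma_\#$ and a state, and it is either unmarked,
$[a,p]$, or marked, $[a',p]$. A configuration $\nt{\beta,w}$ consists of a stack
and the unread input. Suppose that the top cell holds $a$ and $p$, and that the
next input symbol is $b$. The possible moves $\vdash$ are the following.
\begin{description}
\item[push:] if $a\doteq b$ and $b\ne\#$, read $b$ and add a cell $[b,q]$ with
$q\in\dpush(p,b)$.
\item[mark:] if $a\lessdot b$ and $b\ne\#$, read $b$ and add a cell $[b',q]$ with
$q\in\dpush(p,b)$.
\item[flush:] if $a\gtrdot b$, remove the topmost marked cell, which must exist,
and all cells above it. Then replace the state $s$ of the uncovered cell by some
$q\in\dflush(p,s)$. The symbol $b$ is not read.
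\end{description}
For $a,b\in\Sigma_\#$ and $p,q\in Q$, put
\[
W(a,p,q,b)=\{x\in\Sigma^*\mid \nt{[a,p],\,xb}\vdash^*\nt{[a,q],\,b}\}.
\]
The language $L(\mathcal A)$ is the union of the sets $W(\#,p,q,\#)$ with $p\in I$
and $q\in F$.

As long as a cell stays on the stack, the moves depend neither on its mark nor on
the cells below it. Also, no move looks past the next input symbol. So take any
configuration whose top cell holds $a$ and $p$ and whose input begins with $xb$.
Then $x\in W(a,p,q,b)$ if and only if the automaton can read $x$ without removing
that cell, and end with that cell on top, holding $q$.

The next lemma is the counterpart of (D) for automata.

\begin{lemma}\label{lem:last}
The empty word belongs to $W(a,p,q,b)$ if and only if $p=q$. A nonempty word
belongs to $W(a,p,q,b)$ if and only if it can be written as
\[
x_0a_1x_1\cdots a_nx_n\qquad\text{with}\qquad
x_i\in W(a_i,p_i,q_i,a_{i+1})\quad(0\le i\le n),
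\]
where $n\ge1$, $a_0=a$, $a_{n+1}=b$, $p_0=p$, the symbols
satisfy~\eqref{eq:prec}, and the states satisfy
\begin{equation}\label{eq:states}
p_i\in\dpush(q_{i-1},a_i)\quad(1\le i\le n),\qquad q\in\dflush(q_n,q_0).
\end{equation}
\end{lemma}

\begin{proof}
The stack $[a,p]$ cannot be flushed, so a first move must read a symbol. This
proves the first statement.

Take a computation that puts a nonempty word in $W(a,p,q,b)$. It ends with a
single cell, so its last move is a flush, made on a stack
\[
[a_0,q_0]\,[a_1',q_1]\,[a_2,q_2]\cdots[a_n,q_n]
\]
in which only $a_1$ is marked. Hence $a_n\gtrdot b$ and $q\in\dflush(q_n,q_0)$.
Number these cells from $0$ to $n$. For $i\ge1$, consider the move that created
cell $i$, and let $p_i$ be the state that it put there. Cell $i-1$ was then on top
and has been covered ever since, so it already held $q_{i-1}$. Thus
$p_i\in\dpush(q_{i-1},a_i)$. The marks show that the first of these moves is a
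mark and the others are pushes, which gives~\eqref{eq:prec}.

These $n$ moves and the last flush cut the rest of the computation into $n+1$
pieces, possibly empty. Piece $i$ starts with cell $i$ on top, holding $p_i$. It
never removes that cell, and it ends with that cell on top, holding $q_i$, with
$a_{i+1}$ next in the input. So the word $x_i$ that it reads belongs to
$W(a_i,p_i,q_i,a_{i+1})$.

Conversely, given such a factorization, run the computations for $x_0,\dots,x_n$
in order, marking $a_1$ and pushing $a_2,\dots,a_n$ between them, and then flush.
Conditions~\eqref{eq:prec} and~\eqref{eq:states} allow these moves. \qed
\end{proof}

\section{Floyd automata and Floyd grammars}
\label{sec:main}

The equivalence consists of Theorems~\ref{th:ga} and~\ref{th:ag} below. Both
constructions are effective and keep the matrix.

\subsection{From grammars to deterministic automata}

\begin{theorem}\label{th:ga}
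For every FG $G$ over $M$, and in particular for $M=OPM(G)$, one can construct a
deterministic FA over $M$ that accepts $L(G)$.
\end{theorem}

The state of the automaton is the r.h.s.\ being read, with a set of candidates in
the place of each $U_i$. Let $r$ be the largest number of terminals in a r.h.s.,
and regard the subsets $K$ of $V$ as letters. The states are the strings
\[
\#K\qquad\text{and}\qquad K_0a_1K_1\cdots a_nK_n
\quad(1\le n\le r,\ a_i\in\Sigma).
\]
Thus each state has the form $\alpha K$, where $\alpha$ ends in a symbol of
$\Sigma_\#$. Define the computable sets
\begin{align*}
E&=\{U\in V\mid U\der\varepsilon\},\\
\rho(K_0a_1\cdots a_nK_n)&=\{A\in N\mid A\text{ has a body }
U_0a_1\cdots a_nU_n\text{ with all }U_i\in K_i\}.
\end{align*}
The initial state is $\#E$, and the final states are the $\#K$ with $S\in K$. For
$\alpha$ ending in $a$, the transitions are
\[
\dpush(\alpha K,b)=
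\begin{cases}
K\,b\,E&\text{if }a\lessdot b,\\
\alpha K\,b\,E&\text{if }a\doteq b,
\end{cases}
\qquad\qquad
\dflush(\gamma,\alpha K)=\alpha\,\rho(\gamma).
\]
There is no transition when the expression on the right is undefined or is not a
state.

\begin{example}
In Example~\ref{ex:g} we have $E=\{\varepsilon,S,T\}$. The word $\tc\td+$ is
accepted as follows.
\[
\begin{array}{l@{\qquad}l@{\qquad}r}
             & [\#,\ \#E] & \tc\,\td+\#\\
\text{mark}  & [\#,\ \#E]\ [\tc',\ E\tc E] & \td+\#\\
\text{push}  & [\#,\ \#E]\ [\tc',\ E\tc E]\ [\td,\ E\tc E\td E] & {}+\#\\
\text{flush} & [\#,\ \#\{S,T\}] & {}+\#\\
\text{mark}  & [\#,\ \#\{S,T\}]\ [+',\ \{S,T\}+E] & \#\\
\text{flush} & [\#,\ \#\{S\}] & \#
\end{array}
\]
\end{example}

\begin{lemma}\label{lem:inv}
Let $\alpha E$ be a state, with $\alpha$ ending in $a$, and let $U\in V$ fit
between $a$ and $b$. For every $x\in\Sigma^*$,
\[
U\der x\quad\text{if and only if}\quad
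x\in W(a,\alpha E,\alpha K,b)\ \text{ for some }K\ni U.
\]
\end{lemma}

\begin{proof}
We use induction on $|x|$. For $x=\varepsilon$, both sides say that $U\in E$. Let
$x\ne\varepsilon$, and put $a_0=a$.

We first see what Lemma~\ref{lem:last} says for this automaton when
$p_0=\alpha E$. The state of an existing cell is changed only by a flush, and only
in its last letter. So $q_i$ agrees with $p_i$ except in the last letter, which we
call $K_i$. Given~\eqref{eq:prec}, condition~\eqref{eq:states} then says, for
$i=0,\dots,n$ in turn, that
\begin{equation}\label{eq:solved}
p_i=\alpha_iE,\qquad q_i=\alpha_iK_i,\qquad\text{and finally}\qquad
q=\alpha\,\rho(K_0a_1\cdots a_nK_n),
\end{equation}
where $\alpha_0=\alpha$ and $\alpha_i=K_0a_1\cdots K_{i-1}a_i$ for $i\ge1$. Note
that $\alpha_i$ ends in $a_i$.

Suppose that $x\in W(a,\alpha E,\alpha K,b)$ and $U\in K$. Factor $x$ by
Lemma~\ref{lem:last}. By~\eqref{eq:solved}, $K=\rho(K_0a_1\cdots a_nK_n)$, so $U$
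has a body $U_0a_1\cdots a_nU_n$ with $U_i\in K_i$. By Lemma~\ref{lem:fit}, $U_i$
fits between $a_i$ and $a_{i+1}$. Since
$x_i\in W(a_i,\alpha_iE,\alpha_iK_i,a_{i+1})$, the induction hypothesis gives
$U_i\der x_i$. Hence $U\der x$.

Suppose that $U\der x$. Take a body and a factorization from (D), so that
$n\le r$, and put $a_{n+1}=b$. By Lemma~\ref{lem:fit}, \eqref{eq:prec} holds and
$U_i$ fits between $a_i$ and $a_{i+1}$. For $i=0,\dots,n$ in turn, the induction
hypothesis gives a set $K_i\ni U_i$ with
$x_i\in W(a_i,\alpha_iE,\alpha_iK_i,a_{i+1})$; here $\alpha_i$ depends only on the
sets already chosen. The states~\eqref{eq:solved} satisfy~\eqref{eq:states}. By
Lemma~\ref{lem:last}, $x\in W(a,\alpha E,\alpha K,b)$ for
$K=\rho(K_0a_1\cdots a_nK_n)$, and this set contains $U$. \qed
\end{proof}

The axiom fits between $\#$ and $\#$. So Theorem~\ref{th:ga} is the case $U=S$,
$\alpha=a=b=\#$ of the lemma.

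\begin{remark}
If nondeterminism is acceptable, single candidates give a small automaton,
essentially that of~\cite{P}. Take the states $\alpha U$, where $U\in V$ and
$\alpha$ is $\#$ or a prefix of a r.h.s.\ ending in a terminal. In $\dpush$ and in
the initial state, replace $E$ by an arbitrary member of $E$. Put
$\dflush(\gamma,\alpha U)=\{\alpha A\mid\gamma\text{ is a body of }A\}$, and make
$\#S$ final. The right side of Lemma~\ref{lem:inv} becomes
``$x\in W(a,\alpha Z,\alpha U,b)$ for some $Z\in E$''. The proof is the same, with
$p_i=\alpha_iZ_i$ for some $Z_i\in E$ and with $U_i$ in place of $K_i$. There are
at most $(t+1)(|N|+1)$ states, where $t$ counts the occurrences of terminals in
the rules.
\end{remark}

\subsection{From automata to grammars}

\begin{theorem}\label{th:ag}
For every FA $\mathcal A$ over a $\doteq$-acyclic matrix $M$, one can construct an
FG over $M$ that generates $L(\mathcal A)$.
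\end{theorem}

\begin{proof}
We write Lemma~\ref{lem:last} as a grammar. The nonterminals are $S$ and the
tuples $\nt{a,p,q,b}\in\Sigma_\#\times Q\times Q\times\Sigma_\#$. The rules are
\[
S\to\nt{\#,p,q,\#}\quad(p\in I,\ q\in F),\qquad\qquad
\nt{a,p,p,b}\to\varepsilon,
\]
and, for all $n\ge1$ and all symbols and states that satisfy~\eqref{eq:prec}
and~\eqref{eq:states},
\begin{equation}\label{eq:rule}
\nt{a_0,p_0,q,a_{n+1}}\to X_0a_1X_1\cdots a_nX_n,
\qquad\text{where }X_i=\nt{a_i,p_i,q_i,a_{i+1}}.
\end{equation}
By acyclicity $a_1,\dots,a_n$ are distinct. So $n\le|\Sigma|$, and we have a finite
operator grammar.

The words derived from the tuples obey the very recursion of
Lemma~\ref{lem:last}, in which every $x_i$ is shorter than the whole word. By
induction on length, $\nt{a,p,q,b}$ therefore derives exactly the words of
$W(a,p,q,b)$. Hence $S$ generates $L(\mathcal A)$.

It remains to check Definition~\ref{def:fg}. Let $c$ be the first terminal of a
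string derived from $\nt{a,p,q,b}$. The derivation starts with a
rule~\eqref{eq:rule} in which $a_0=a$. Either $c$ is $a_1$, or $c$ is the first
terminal of a string derived in fewer steps from $X_0$, whose first component is
again $a$. By~\eqref{eq:prec} and induction, $a\lessdot c$. Symmetrically, the last
terminal $d$ satisfies $d\gtrdot b$. So $\nt{a,p,q,b}$ fits between $a$ and $b$.
It follows that $S$ fits between $\#$ and $\#$, and that
$\Rt(X_{i-1})\gtrdot a_i\lessdot\Lt(X_i)$ in every rule~\eqref{eq:rule}. The
relations $a_1\doteq\cdots\doteq a_n$ are part of~\eqref{eq:prec}. \qed
\end{proof}

Every deterministic FA is an FA, so the two theorems close a cycle.

\begin{corollary}
Over any $\doteq$-acyclic precedence matrix, Floyd grammars, Floyd automata and
deterministic Floyd automata define the same languages, and the translations
between them are effective.
\end{corollary}

\begin{remark}
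The grammar can be adjusted to stricter conventions. The usual elimination of
empty rules leaves at most $S\to\varepsilon$. It creates no precedence relation,
since it only omits nonterminals from right-hand sides. To make $OPM(G)$ equal to
$M$ on $\Sigma\times\Sigma$, add unreachable rules on new nonterminals:
$D_c\to c$ for $c\in\Sigma$, and $D\to ab$, $D\to aD_b$ or $D\to D_ab$ whenever
$a\doteq b$, $a\lessdot b$ or $a\gtrdot b$, respectively.
\end{remark}

\begin{remark}
Acyclicity is used only to bound $n$. If no flush of an accepting computation
removes more than $k$ cells, the rules with $n\le k$ suffice for any $M$, because
the pieces in Lemma~\ref{lem:last} inherit this bound. Some such hypothesis is
needed. For $\Sigma=\{a\}$ and $\#\lessdot a\doteq a\gtrdot\#$, a one-state FA
accepts $a^*$. In an FG over this matrix, a nonterminal next to $a$ in a r.h.s.\
derives no nonempty word, so the language is finite.
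\end{remark}

\section{Conclusions}
\label{sec:concl}

The equivalence of Floyd grammars and Floyd automata rests on two local facts.
The precedence conditions pass from a nonterminal to its body
(Lemma~\ref{lem:fit}), and the last flush of a computation splits it as a body
splits a derivation (Lemma~\ref{lem:last}). The rest is induction on length. For
$\doteq$-acyclic matrices this proves both the equivalence and the determinization
theorem of~\cite{LMP}. The direct determinization given there also works for cyclic
matrices, and the grammars with iteration of~\cite{CMP,P} cover that case too; we
have not treated these extensions.

\end{document}
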